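\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title[Radial projections in finite spaces]{A short proof of a radial projection theorem in finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lund, Pham, and Thu proved the codimension one case of a finite field version of the Liu--Orponen conjecture on radial projections. We give a short proof of their theorem, which applies the Cauchy--Schwarz inequality once, on a random affine subspace. The argument improves the constants and works unchanged in every codimension. In particular, it recovers the later extension by Bright, Lund, and Pham, and it proves the finite field conjecture with the constants originally proposed.
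\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\F_q^d$ and $y\in\F_q^d$. The radial projection $\pi^y(E)$ is the set of lines that join $y$ to a point of $E\setminus\{y\}$. We are concerned with the number of centers $y$ for which $\pi^y(E)$ is much smaller than $E$.

The question comes from geometric measure theory. Liu and Orponen \cite{Liu} conjectured that, for a Borel set in $\mathbb{R}^d$ with Hausdorff dimension in $(k-1,k]$, where $k\le d-1$ is an integer, the centers from which radial projection lowers the dimension form a set of dimension at most $k$. This is now a theorem, due to Orponen and Shmerkin \cite{OS} in the plane, and to Bright and Gan \cite{BG} and Orponen, Shmerkin, and Wang \cite{OSW} in general. Before these works, Lund, Pham, and Thu had settled the case $k=d-1$ over finite fields.

\begin{theorem}[{\cite[Theorem 1.4]{LPT}}]\label{th:LPT}
If $E\subset\F_q^d$ is nonempty\footnote{This assumption is tacit in \cite{LPT}. For the empty set, every center is exceptional.} and $|E|\le 100^{-1}q^{d-1}$, then
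\[
\#\{y\in\F_q^d : |\pi^y(E)|\le 10^{-1}|E|\}<8q^{d-1}.
\]
\end{theorem}

They also conjectured that, if $1\le k\le d-1$ and $q^{k-1}<|E|\le q^k$, then at most $10q^k$ centers satisfy $|\pi^y(E)|<10^{-1}|E|$ \cite[Conjecture 1.6]{LPT}. Bright, Lund, and Pham \cite[Theorem 1.1]{BLP} established this with different constants: if $q^{k-1}\le|E|\le 100^{-1}q^k$, then at most $40q^k$ centers satisfy $|\pi^y(E)|\le 50^{-1}|E|$.

We give a direct proof of the following statement. It contains Theorem \ref{th:LPT} (take $k=d-1$), the theorem of Bright, Lund, and Pham, and the conjecture exactly as it was posed.

\begin{theorem}\label{th:main}
Let $k$ be a positive integer. If $E\subset\F_q^d$ is nonempty and $|E|\le q^k$, then
\[
\#\{y\in\F_q^d : |\pi^y(E)|\le 10^{-1}|E|\}\le \frac{25}{4}\,q^k.
\]
If $|E|\le 100^{-1}q^k$, then $25/4$ can be replaced by $5/4$.
\end{theorem}

The idea is to intersect $E$ with the solution set $H$ of $k$ random affine equations, and to count the points of $H\cap E$ \emph{after the first}. The mean of this count goes up when we condition on $H$ passing through an exceptional center. But the events $y\in H$ are pairwise independent, so one random variable cannot be strongly correlated with many of them.

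The same random set also handles large $E$.

\begin{theorem}\label{th:large}
Let $k$ be a positive integer. If $E\subset\F_q^d$ satisfies $|E|\ge 6q^k$, and $1\le M\le 4^{-1}q^k$, then
\[
\#\{y\in\F_q^d : |\pi^y(E)|\le M\}<3q^kM|E|^{-1}.
\]
\end{theorem}

For $k=d-1$ and with $12$ in place of $3$, this is \cite[Theorem 1.1]{LPT}. Bright \cite[Section 3.3.3]{Bright} gives a Fourier-analytic proof of that case over prime fields, with constants that depend on $d$. For general $k$ and $30q^k\le|E|\le q^{k+1}$, the bound appears in \cite[Theorem 1.2]{BLP} with the constant $300$. Our proof of Theorem \ref{th:large} is the argument of \cite[Section 4.1]{LPT} with $H$ in place of a line, and what it gains is that all $k$ are treated at once. It is not needed for Theorem \ref{th:main}.

{\bf Comparison with earlier proofs:} The only earlier proof of Theorem \ref{th:LPT} that we know is the original one. Writing $T$ for the exceptional set, it estimates the sum of $|\ell\cap E|\,|\ell\cap T|$ over lines $\ell$. The lines are split into three classes, using one threshold for $|\ell\cap E|$ and another, suitably tuned, for $|\ell\cap T|$. Each class then needs its own argument. To reach general $k$, Bright, Lund, and Pham combine Theorem \ref{th:LPT} with a preliminary bound on $|T|$ and with a lemma that projects $E$ and $T$ to $\F_q^{k+1}$ while keeping a constant fraction of each.

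Our proof has no classes, thresholds, preliminary bound, or reduction of dimension. Replacing the weight $|\ell\cap E|$ by $\max(|\ell\cap E|-1,0)$ makes the splitting unnecessary, and replacing $\ell$ by $H$ removes $d$ from the calculation.

Several ingredients are borrowed. From \cite{LPT} we keep the plan of comparing the counts of $E$ and $T$ on a flat. We also keep their key observation that flats with at least two points of $E$ should be controlled by counting pairs in $E$, with the variance bound reserved for $T$. The variance bound itself is standard: it underlies the incidence estimate of Haemers \cite{Ham}, and its elementary form can be found in Murphy and Petridis \cite{MP}. Random linear maps were first applied to this problem in \cite{BLP}, for the reduction described above. The pairwise independence of random affine maps is familiar from universal hashing \cite{CW}, and cutting a set down by random linear equations is the device of Valiant and Vazirani \cite{VV}.

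\section{Notation and definitions}

Throughout, $k$ is a positive integer, $E\subset\F_q^d$ is nonempty, $M\ge1$ is a real number, and
\[
T:=\{y\in\F_q^d : |\pi^y(E)|\le M\}.
\]
Choose a $k\times d$ matrix $A$ over $\F_q$ and a vector $v\in\F_q^k$, uniformly and independently, and put
\[
H:=\{x\in\F_q^d : Ax=v\},\qquad X:=|H\cap E|,\qquad Y:=|H\cap T|.
\]
The set $H$ is either empty or an affine subspace, so it contains the line through any two of its points. We write $\Ex$ for expectation, and abbreviate
\[
\rho:=q^{-k},\qquad a:=\rho|E|,\qquad \mu:=\rho|T|.
\]

\section{Proofs of Theorems \ref{th:main} and \ref{th:large}}

Both proofs rest on the following standard property of $H$.

\begin{lemma}\label{lem:pair}
The set $H$ contains a given point with probability $\rho$, and two given distinct points with probability $\rho^2$. Hence, for $S\subset\F_q^d$ and $N=|H\cap S|$,
\[
\Ex[N(N-1)]\le(\rho|S|)^2\qquad\text{and}\qquad \Ex[(N-\rho|S|)^2]\le\rho|S|.
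\]
\end{lemma}

\begin{proof}
Whatever $A$ is, we have $v=Ax$ with probability $\rho$. If $x\ne y$, then $A(x-y)$ is uniform in $\F_q^k$, and $x,y\in H$ exactly when $A(x-y)=0$ and $v=Ax$. This has probability $\rho^2$. Summing over points and over ordered pairs of $S$ gives $\Ex[N]=\rho|S|$ and the first inequality. The second follows, since the variance of $N$ is $\Ex[N(N-1)]+\rho|S|-(\rho|S|)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

It costs nothing to keep the parameters general.

\begin{theorem}\label{th:general}
Put $a=|E|q^{-k}$ and $b=M|E|^{-1}$. If $b+a/2<1$, then
\[
|T|\le(1-b-a/2)^{-2}q^k.
\]
\end{theorem}

\begin{proof}
Let $Z=\max(X-1,0)$. Since $X$ is a nonnegative integer, both $2Z$ and $Z^2$ are at most $X(X-1)$. By Lemma \ref{lem:pair},
\begin{equation}\label{eq:Z}
\Ex[Z]\le a^2/2\qquad\text{and}\qquad\Ex[Z^2]\le a^2.
\end{equation}

Fix $y\in T$. If $y\notin E$, form a set $R$ by choosing one point of $E$ on each line of $\pi^y(E)$. If $y\in E$, let $R=\{y\}$. Either way, $R\subset E$ has at most $M$ points, and an affine subspace through $y$ that meets $E$ must meet $R$. Thus $Z\ge|H\cap(E\setminus R)|$ whenever $y\in H$. Since $y\notin E\setminus R$, Lemma \ref{lem:pair} gives
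\[
\Ex[Z\,\mathbf{1}_{y\in H}]\ge\sum_{x\in E\setminus R}\Pr(x,y\in H)\ge\rho^2(|E|-M)=\rho a(1-b).
\]
Adding these inequalities for all $y\in T$, we get $\Ex[ZY]\ge a\mu(1-b)$. Now \eqref{eq:Z}, the Cauchy--Schwarz inequality, and Lemma \ref{lem:pair} yield
\[
a\mu(1-b-a/2)\le\Ex[Z(Y-\mu)]\le\sqrt{\Ex[Z^2]\,\Ex[(Y-\mu)^2]}\le a\sqrt{\mu}.
\]
Therefore $q^{-k}|T|=\mu\le(1-b-a/2)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $|E|<10$, then an exceptional center $y$ has $\pi^y(E)=\emptyset$. This forces $E=\{y\}$, so there is at most one such center. Otherwise, use Theorem \ref{th:general} with $M=10^{-1}|E|$. For $a\le1$ the constant is at most $(0.4)^{-2}=25/4$, and for $a\le100^{-1}$ it is at most $(0.895)^{-2}<5/4$.
\end{proof}

Theorem \ref{th:general} is asymptotically sharp when $a$ and $b$ are small. To see this, let $k\le d$, let $E$ consist of $\lceil q^{k-1/2}\rceil$ points of a $k$-dimensional affine subspace $F$, and let $M=(q^k-1)/(q-1)$. Then $T$ contains all $q^k$ points of $F$, while the theorem gives $|T|\le(1+o(1))q^k$ as $q\to\infty$.

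\subsection{Proof of Theorem \ref{th:large}}

This time the variance bound is applied to $E$.

\begin{proof}[Proof of Theorem \ref{th:large}]
We may assume that $T$ is nonempty. For $y\in T$, let $I_y$ be the indicator of the event that $H$ contains a line of $\pi^y(E)$, and let $W=\sum_{y\in T}I_y$. By Lemma \ref{lem:pair}, a given line lies in $H$ with probability $\rho^2$, so $\Ex[W]\le\rho^2M|T|$. Since $W\le Y$, we also have
\[
\Ex[W^2]\le\Ex[W]+\Ex[Y(Y-1)]\le\mu^2\bigl(M|T|^{-1}+1\bigr).
\]
Because $|E|\ge2$, each $x\in E$ lies on a line of $\pi^y(E)$, even if $x=y$. When $H$ contains that line, $x\in H$ and $I_y=1$. Hence $\Ex[XW]\ge\rho^2|E|\,|T|=a\mu$. The Cauchy--Schwarz inequality and Lemma \ref{lem:pair} now give
\[
a\mu(1-\rho M)\le\Ex[(X-a)W]\le\sqrt{a}\,\mu\sqrt{M|T|^{-1}+1}.
\]
Squaring, and using $\rho M\le1/4$ and $a\ge6$, we find that
\[
M|T|^{-1}\ge\frac{9a}{16}-1>\frac{a}{3}.
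\]
That is, $|T|<3q^kM|E|^{-1}$.
\end{proof}

\end{document}
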